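\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\g{\gamma}
\def\l{\lambda}
\def\k{\kappa}
\def\e{\mathrm{e}}
\def\R{\mathbb{R}}
\def\Od{\mathcal{O}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{\textbf{Splitting of bound states in a waveguide with any number of windows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in a planar strip whose Dirichlet boundary is interrupted on one side by Neumann windows. For every bounded set of windows we prove that the discrete spectrum is simple, and we bound all its gaps from below. The bound is exponential in the diameter of the set and is optimal in the lower part of the spectrum. For $N$ distant windows of arbitrary lengths, critical or not, and with unrelated distances, we describe all the eigenvalues, including those emerging from the threshold. For two equal windows we count the eigenvalues without assuming the distance to be large. We also decide a conjecture of Borisov and Exner on the coefficients of the asymptotics: it holds at the one-window eigenvalues and fails between them.}
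\end{quote}

\section{Introduction}

A hard-wall channel can bind a quantum particle for reasons of geometry alone. A standard example is a pair of parallel strips whose common wall is opened along one or several segments \cite{ESTV}. If the widths are equal, the discrete spectrum is that of the Laplacian in one strip, with the Neumann condition on these segments, the windows, and the Dirichlet condition elsewhere. A single window always binds. A new eigenvalue leaves the continuum whenever the length passes a critical value, at which the operator has a threshold resonance \cite{ESTV,BEG,B1}.

Borisov and Exner \cite{BE1} considered two equal windows far apart. They showed that each one-window eigenvalue generates an exponentially close pair, and that a threshold resonance generates one more eigenvalue. In \cite{BE2} they allowed two different windows and strips of different widths, but postponed the threshold case; we know of no later treatment of it. They also conjectured that the coefficients in their formulae never vanish, and without this they could not exclude double eigenvalues. For equal widths, the non-vanishing of the leading amplitude of a one-window eigenfunction is contained in \cite[Thm.~2.1]{BEGo}. General results on distant perturbations near an isolated limiting eigenvalue can be found in \cite{B2,B3,Go}.

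In this paper we remove the restrictions on the number of the windows, their lengths and the ratios of their distances. Near a one-window eigenvalue the spectrum is governed by a Jacobi matrix with non-zero off-diagonal entries. Near the threshold it is governed by point interactions on the line, and these are always attractive. Some of our results need no large distances at all. They express the fact that below the threshold the waveguide behaves like a Sturm--Liouville operator. In particular, we obtain an analogue of the universal bound of Kirsch and Simon on one-dimensional eigenvalue splittings \cite{KS}. The multidimensional bounds of this kind known to us concern the lowest gap only, see \cite{BV} and the references there.

We work with the Dirichlet-to-Neumann operator, which H\"anel and Weidl \cite{HW} used for small windows. The main new tool is a Carleman-type estimate with constants independent of the windows. We also divide a Fourier transform by a hypothetical zero. This is a classical device in the theory of Toeplitz forms; see \cite{CS} for a related recent result on ground states. The alternative between decoupling and transparency at a threshold is familiar from thin branched tubes \cite{Gr}.

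The results are stated in Section~2, and Section~3 reduces the problem to one dimension. Section~4 deals with an arbitrary set of windows and Section~5 with a single window. Sections~6, 7 and 8 contain the proofs of Theorems~\ref{thC}, \ref{thD} and \ref{thE}.

\section{Formulation of the problem and the main results}

Let $\Pi=\{(x,y):0<y<\pi\}$; other widths are reduced to this one by scaling. Let $\g\subset\R$ be a non-empty bounded open set of diameter $D$, regarded as a part of the boundary line $y=0$. We denote by $H_\g$ the operator of the form $\|\nabla\psi\|^2$ on the functions $\psi\in W_2^1(\Pi)$ whose trace vanishes almost everywhere on $\partial\Pi\setminus\g$. For $\g=(-a,a)$ we write $H(a)$. By \cite{ESTV}, the essential spectrum of $H(a)$ is $[1,\infty)$, and below it there is a finite number $n(a)\ge1$ of eigenvalues, all in $(\frac14,1)$. By bracketing the same holds for $H_\g$. Only these eigenvalues $\l_1\le\l_2\le\dots$ are considered below, and $\psi_j$ are the real orthonormal eigenfunctions. We put
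\[
\k=\sqrt{1-\l},\qquad \k_j=\sqrt{1-\l_j},\qquad s_k=\sqrt{k^2-\l}.
\]

The $k$-th \emph{mode} of a function $\psi$ is $\frac2\pi\int_0^\pi\psi(x,y)\sin ky\,dy$. To the right and to the left of $\g$, the $k$-th mode of an eigenfunction is a multiple of $\e^{-s_kx}$ and of $\e^{s_kx}$, respectively. We call the factors the right and left \emph{amplitudes}. For the first mode of $\psi_j$ we denote them by $\alpha_j^+$ and $\alpha_j^-$. A \emph{threshold resonance} is a non-zero bounded solution of the boundary value problem with $\l=1$, locally in $W_2^1$; its amplitudes are defined in the same way. We call $a$ \emph{critical} if $H(a)$ has a threshold resonance.

If $\l<1$ is not an eigenvalue, the boundary value problem has a unique solution $\Psi$ with $\Psi-\e^{-\k x}\sin y\in W_2^1(\Pi)$. Its first mode is $\e^{-\k x}+r\e^{\k x}$ to the left of $\g$ and $t\e^{-\k x}$ to the right. This defines the coefficients $r(\l)$ and $t(\l)$.

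\begin{theorem}\label{thA}
Let $\g$ be any non-empty bounded open set.

(i) All eigenvalues of $H_\g$ are simple, and $(-1)^{j-1}\alpha_j^+\alpha_j^->0$. The coefficient $t(\l)$ has no zeros in $[0,1)$. A threshold resonance, if there is one, is unique up to a factor, and both its first amplitudes are non-zero.

(ii) There is an absolute constant $c>0$ such that any two consecutive eigenvalues satisfy
\begin{equation}\label{gap}
\k_j-\k_{j+1}\ge c\,\exp\big(-D\max\{\k_j,\tfrac23\}\big).
\end{equation}
In particular, $\k_j-\k_{j+1}\ge c\,\e^{-\sqrt3D/2}$.
\end{theorem}

The conjecture of \cite[Sec.~2]{BE2} concerns the Dirichlet strips $0<y<\pi$ and $-d<y<0$, $d\le\pi$, joined through the window $(-a,a)$. It asserts that
\[
c(\l,a)=\frac1{\pi\k}\int_{-a}^a\Psi(x,0)\,\e^{\k x}dx
\]
is non-zero for all $a>0$ and $\l<1$. Here $\Psi$ is the normalized eigenfunction if $\l$ is an eigenvalue. Otherwise it is the $W_2^1$-solution of $(\Delta+\l)\Psi=0$ in the two strips which vanishes on the walls and whose derivative $\partial_y\Psi$ jumps by $\e^{\k x}$ across the window.

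\begin{theorem}\label{thB}
(i) For any eigenfunction or threshold resonance of $H(a)$, the right amplitudes of all the modes are non-zero and have the same sign.

(ii) For all $a>0$ and $0<d\le\pi$ we have $c(\l,a)\ne0$ at every eigenvalue of the coupled strips. Between any two consecutive eigenvalues, $c(\cdot,a)$ has a zero.
\end{theorem}

For critical $a$ we normalize the resonance so that
\[
\psi=\sin y+\beta(a)\,\e^{-\sqrt3x}\sin2y+\Od(\e^{-\sqrt8x}),\qquad x\to+\infty.
\]
By Theorem~\ref{thB}, $\beta(a)>0$.

We pass to distant windows. Fix $N\ge2$ and $a_1,\dots,a_N>0$, and let
\[
\g=\bigcup_{i=1}^N(x_i-a_i,x_i+a_i),\quad L_i=x_{i+1}-x_i,\quad L=\min_iL_i,\quad d_{ik}=|x_i-x_k|.
\]
We let $L\to\infty$ and assume no relation between the $L_i$. The constants in the next two theorems depend on $a_1,\dots,a_N$ only.

Let $\l_*=1-\k_*^2$ be an eigenvalue of some $H(a_i)$. Let $I$ be the set of all $i$ for which this is so, and $p=|I|$. For $i\in I$ let $\phi_i$ be the normalized eigenfunction of $H(a_i)$, with first amplitudes $A_i^\pm$. For $k\notin I$ let $t_k,r_k$ be the coefficients of $H(a_k)$ at $\l_*$. We define a symmetric tridiagonal matrix $J$, indexed by $I$, by
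\begin{align*}
J_{ii'}&=-\pi\k_*A_i^+A_{i'}^-\Big(\prod_{i<k<i'}t_k\Big)\e^{-\k_*d_{ii'}}\qquad\text{for consecutive $i<i'$ in $I$},\\
J_{ii}&=-\pi\k_*(A_i^+)^2\sum_{|k-i|=1,\ k\notin I}r_k\,\e^{-2\k_*d_{ik}}.
\end{align*}
The entries in the first line are non-zero by Theorem~\ref{thA}. Let $\nu_1<\dots<\nu_p$ be the eigenvalues of $J$. Let $\Lambda\ge L$ be the least of the numbers $d_{ii'}$ with $i\ne i'$ in $I$ and $2d_{ik}$ with $i\in I$, $k\neq i$. Thus $J=\Od(\e^{-\k_*\Lambda})$.

\begin{theorem}\label{thC}
For large $L$ exactly $p$ eigenvalues $\l^{(1)}<\dots<\l^{(p)}$ of $H_\g$ lie in a fixed small neighbourhood of $\l_*$, and
\begin{equation}\label{cluster}
\l^{(m)}=\l_*+\nu_m+\Od\big(L\,\e^{-\k_*(L+\Lambda)}\big).
\end{equation}
With $\ell=\max_{i,i'\in I}d_{ii'}$ and some $c>0$ we have
\begin{equation}\label{gap2}
\l^{(m+1)}-\l^{(m)}\ge c\,\e^{(p-2)\k_*\Lambda}\exp\big(-\ell\sqrt{1-\l^{(m)}}\,\big).
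\end{equation}
The eigenfunction of $\l^{(m)}$ can be chosen as $\sum_{i\in I}c_i\phi_i(x-x_i,y)+\Od(\e^{-\k_*L})$ in $W_2^1(\Pi)$, where $\mathbf c=(c_i)$ is a unit vector with $(J-\nu_m)\mathbf c=\Od(L\e^{-\k_*(L+\Lambda)})$. These groups, taken over all $\l_*$, contain $n=\sum_in(a_i)$ eigenvalues. All other eigenvalues tend to one.
\end{theorem}

To describe the other eigenvalues, put
\[
g_i=4\sqrt3\,\beta(a_i)\beta(a_{i+1})\,\e^{-\sqrt3L_i}
\]
if both $a_i$ and $a_{i+1}$ are critical, and $g_i=0$ otherwise. Take points $z_1<\dots<z_N$ with $z_{i+1}-z_i=L_i-a_i-a_{i+1}$. Let $\mathcal V$ consist of the functions $\varphi\in W_2^1(\R)$ such that $\varphi(z_i)=0$ for every non-critical $a_i$. Let $h(s)$ be the operator in $L^2(\R)$ of the form
\[
\|\varphi'\|^2-s\,\mathcal G[\varphi],\qquad \mathcal G[\varphi]=\frac12\sum_{i=1}^{N-1}g_i\big(\varphi(z_i)^2+\varphi(z_{i+1})^2\big),\qquad\varphi\in\mathcal V,
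\]
and let $\mathcal E_m(s)$ be its $m$-th negative eigenvalue. We set $\mathcal E_m(s)=0$ and $\l_j=1$ if the corresponding eigenvalue does not exist.

\begin{theorem}\label{thD}
There is $C>0$ such that for large $L$, with $\varepsilon=C\e^{-(\sqrt8-\sqrt3)L}$,
\begin{equation}\label{thr}
1+\mathcal E_m(1+\varepsilon)\le\l_{n+m}\le1+\mathcal E_m(1-\varepsilon),\qquad m\ge1.
\end{equation}
Suppose in addition that $D\e^{-\sqrt3L}\to0$. If at least one window is non-critical, then $H_\g$ has exactly $n$ eigenvalues for large $L$. If all the windows are critical, it has exactly $n+1$, and
\begin{equation}\label{thr2}
\k_{n+1}=2\sqrt3\sum_{i=1}^{N-1}\beta(a_i)\beta(a_{i+1})\e^{-\sqrt3L_i}\,\Big(1+\Od\big(\e^{-(\sqrt8-\sqrt3)L}+D\e^{-\sqrt3L}\big)\Big).
\end{equation}
\end{theorem}

Finally, let $H_l(a)$ be the operator of \cite{BE1}, with two windows of length $2a$ centred at $\pm l$, where $l\ge a$. Let $\l_j^+(l)$ and $\l_j^-(l)$ be its eigenvalues with eigenfunctions even and odd in $x$. In the next statement $n=n(a)$, and $\l_j$, $\k_j$, $\alpha_j^+$ refer to $H(a)$.

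\begin{theorem}\label{thE}
(i) For every $l\ge a$ we have $\l_1^+<\l_1^-<\l_2^+<\l_2^-<\dots$, and $\l_j^+<\l_j<\l_j^-$ for $j\le n$, as far as these eigenvalues exist.

(ii) If $a$ is critical, $H_l(a)$ has exactly $2n+1$ eigenvalues for every $l\ge a$.

(iii) If $a$ is non-critical, then $|n(2a)-2n|\le1$, and there is $l_0\ge a$ such that $H_l(a)$ has $n(2a)$ eigenvalues for $a\le l<l_0$ and $2n$ for $l>l_0$.

(iv) For $j\le n$ we have $\mu_j:=\pi\k_j(\alpha_j^+)^2>0$ and, as $l\to\infty$,
\begin{equation}\label{pair}
\l_j^\pm(l)=\l_j\mp\mu_j\e^{-2\k_jl}+\frac{\mu_j^2}{\k_j}\,l\,\e^{-4\k_jl}+\Od(\e^{-4\k_jl}).
\end{equation}
\end{theorem}

Some comments are in order. Formula (\ref{pair}) shows that the remainder in (\ref{cluster}) cannot be improved in general. It also shows that (\ref{gap}) is attained up to a constant factor when $\k_j>\frac23$. Since $\l_1(a)\to\frac14$ as $a\to\infty$, the universal exponent $\sqrt3/2$ is the best possible. We do not know the best number in place of $\frac23$; for windows of fixed lengths, (\ref{gap2}) gives the natural exponent at all energies.

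The condition on $D$ in Theorem~\ref{thD} cannot be dropped. For four critical windows with $L_1=L_3=L$, $L_2=M\e^{\sqrt3L}$ and $M$ large, $h(1-\varepsilon)$ has two negative eigenvalues. For two equal windows, (\ref{thr2}) is the formula of \cite{BE1}, now with a coefficient known to be positive. If $p=1$ and the adjacent $r_k$ vanish, (\ref{cluster}) gives only an upper bound on the shift. Lastly, if $a$ is so small that $n(2a)=1$, part (iii) shows that the number of eigenvalues depends on $l$, contrary to a statement in Theorem~2.1 of the arXiv version of \cite{BE2}.

The proofs rest on one reduction. Eliminating all the modes except the first, we obtain a Schr\"odinger equation on the line with a non-local potential. The essential point is that its Cauchy problem is well posed, uniformly in $\g$.

\section{Preliminaries}

Functions are real, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ unless stated otherwise, $\hat u(\xi)=\int u\e^{-i\xi x}dx$, and $e_s(x)=\e^{sx}$. The largest dimension of a subspace on which a form is negative definite is denoted by $\ind$.

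Let $X$ be the space of $u\in W_2^{1/2}(\R)$ vanishing almost everywhere outside $\g$. For $\l<1$ let $E_\l u\in W_2^1(\Pi)$ solve $(\Delta+\l)\psi=0$ with the traces $u$ at $y=0$ and zero at $y=\pi$. Its modes satisfy $-f_k''+s_k^2f_k=\frac{2k}\pi u$, hence
\begin{equation}\label{modes}
f_k=\frac{k}{\pi s_k}\,\e^{-s_k|\cdot|}*u .
\end{equation}
In particular, its amplitudes are $\frac k{\pi s_k}(e_{\pm s_k},u)$. The Fourier transform gives
\[
q_\l(u,v):=(\nabla E_\l u,\nabla E_\l v)-\l(E_\l u,E_\l v)=\frac1{2\pi}\int m(\xi^2-\l)\,\hat u\,\overline{\hat v}\,d\xi,
\]
where $m(z)=\sqrt z\coth\pi\sqrt z$, cf.~\cite{HW}. Note that $\partial_\l q_\l[u]=-\|E_\l u\|^2$. The partial fraction expansion $\pi m(z)=1+2\sum_{k\ge1}z/(z+k^2)$ can be rewritten as
\begin{equation}\label{b}
m(\zeta-1)=b(\zeta)-\frac2{\pi\zeta},\qquad
\frac\pi2\,b(\zeta)=\frac34+\sum_{k\ge2}\frac{k^2}{k^2-1}\,\frac{\zeta}{\zeta+k^2-1}.
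\end{equation}
For $\zeta\ge0$ the function $b$ is positive, increasing and comparable with $1+\sqrt\zeta$, and $b'$ is bounded. Therefore
\[
b_\l(u,v)=\frac1{2\pi}\int b(\xi^2+\k^2)\,\hat u\,\overline{\hat v}\,d\xi,\qquad0\le\l\le1,
\]
is an equivalent inner product in $X$, and $q_\l(u,v)=b_\l(u,v)-(f_1,v)$ for $\l<1$. The last term is compact, so the operator $Q_\l:X\to X^*$ of the form $q_\l$ is Fredholm of index zero. It is analytic in $\l$. If the support of $u$ lies strictly to the left of that of $v$, then termwise inversion of the Fourier transform gives
\begin{equation}\label{cross}
q_\l(u,v)=-\sum_{k\ge1}\frac{k^2}{\pi s_k}(e_{s_k},u)(e_{-s_k},v),
\end{equation}
and $b_\l(u,v)$ is the same sum taken over $k\ge2$.

For $f\in L^2(\g)$ define $R_\l f\in X$ by
\[
b_\l(R_\l f,v)=(f,v)\quad\text{for all }v\in X.
\]
The operators $R_\l$ are symmetric and non-negative in $L^2$, and they increase with $\l$. Let $E_\l^\perp u=\sum_{k\ge2}f_k\sin ky$, which makes sense also at $\l=1$. By (\ref{modes}) and (\ref{b}), both $R_\l$ and $E_\l^\perp$ are bounded in the $L^2$-norms and Lipschitz in $\l\in[0,1]$, with constants independent of $\g$.

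Consider a solution of the boundary value problem with $\l\in[0,1]$ whose modes with $k\ge2$ are bounded. It has the form $f\sin y+E_\l^\perp u$, where $u$ is its trace and $-f''+\k^2f=\frac2\pi u$. The Neumann condition on $\g$ reads $b_\l(u,v)=(f,v)$ for all $v\in X$, that is, $u=R_\l f$. Hence such solutions correspond bijectively to the solutions of
\begin{equation}\label{ode}
-f''+\k^2f-\tfrac2\pi R_\l f=0 .
\end{equation}
Eigenfunctions correspond to decaying $f$, and threshold resonances to bounded $f$ at $\l=1$. The solution $\Psi$ of Section~2 is $\e^{-\k x}\sin y+E_\l Q_\l^{-1}e_{-\k}$, so
\begin{equation}\label{tr}
t=1+\frac{(e_\k,Q_\l^{-1}e_{-\k})}{\pi\k},\qquad r=\frac{(e_{-\k},Q_\l^{-1}e_{-\k})}{\pi\k}.
\end{equation}

\begin{lemma}\label{lmind}
Let $0\le\l<1$. Then $\ker(H_\g-\l)=E_\l\ker Q_\l$. The number $\mathcal N(\l)$ of eigenvalues below $\l$ equals $\ind q_\l$. It also equals the index of
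\[
\mathfrak p_\l[f]=\|f'\|^2+\k^2\|f\|^2-\tfrac2\pi(R_\l f,f),\qquad f\in W_2^1(\R).
\]
\end{lemma}

\begin{proof}
An element of the form domain is uniquely written as $E_\l u+\psi_0$, where $\psi_0$ has zero trace. The form of $H_\g-\l$ is then the direct sum of $q_\l[u]$ and a positive definite form in $\psi_0$. This gives the claims about $q_\l$. Next consider
\[
b_\l[u]-2(f,u)+\tfrac\pi2\big(\|f'\|^2+\k^2\|f\|^2\big)
\]
on $X\times W_2^1(\R)$. Completing the square in $f$ leaves $q_\l[u]$, and completing it in $u$ leaves $\frac\pi2\mathfrak p_\l[f]$. So the two indices coincide.
\end{proof}

\begin{lemma}\label{lmsplit}
Let $\l_*$ be a simple eigenvalue, $u_*$ the trace of the normalized eigenfunction, and $X'$ a closed complement of $u_*$ in $X$. For $\l$ near $\l_*$ the restriction of $q_\l$ to $X'$ has a bounded inverse. There is an analytic family $u(\l)\in u_*+X'$, $q_\l$-orthogonal to $X'$, with $u(\l_*)=u_*$ and
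\[
q_\l[u(\l)]=\l_*-\l+\Od\big((\l-\l_*)^2\big).
\]
Consequently,
\begin{equation}\label{pole}
Q_\l^{-1}=\frac{(\cdot,u_*)\,u_*}{\l_*-\l}+\Od(1).
\end{equation}
\end{lemma}

\begin{proof}
A null vector of $q_{\l_*}|_{X'}$ is also $q_{\l_*}$-orthogonal to $u_*$. It thus lies in $X'\cap\ker Q_{\l_*}=\{0\}$. The Fredholm alternative gives the inverse, and the inverse gives $u(\l)$. The derivative of $q_\l[u(\l)]$ at $\l_*$ is $-\|E_{\l_*}u_*\|^2=-1$. Since $q_\l$ is diagonal in the decomposition $\R u(\l)\oplus X'$, (\ref{pole}) follows.
\end{proof}

\begin{lemma}\label{lmwin}
For $\g=(-a,a)$, the form
\[
\mathfrak n_a[f]=\int_{-a}^af'^2dx-\tfrac2\pi(R_1f,f),\qquad f\in W_2^1(-a,a),
\]
has index $n(a)$. Its kernel consists of zero and the restrictions of the first modes of the threshold resonances.
\end{lemma}

\begin{proof}
Minimizing $\mathfrak p_\l$ over the values of $f$ outside the window, we see that $\mathcal N(\l)$ is the index of
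\[
\mathfrak n_a[f]+\k\big(f(a)^2+f(-a)^2\big)+\k^2\|f\|^2+\tfrac2\pi\big((R_1-R_\l)f,f\big).
\]
The added terms are non-negative and tend to zero as $\l\to1$, which proves the first claim. The kernel consists of the solutions of (\ref{ode}) with $\l=1$ and $f'(\pm a)=0$. These are exactly the solutions with a bounded continuation.
\end{proof}

\section{Analysis of an arbitrary set of windows}

After a shift we may assume that $\g\subset(-D,0)$. In this section all constants are absolute.

\begin{lemma}\label{lmC}
Let $0\le\l\le1$. Put $\tau=\k$ if $\k\ge\frac35$, and $\tau=\frac23$ otherwise. If $f\in W_2^2(-D,0)$ satisfies
\[
-f''+\k^2f-\tfrac2\pi R_\l f=F,\qquad f(0)=0,
\]
then, with the norms taken over $(-D,0)$,
\[
\|f\|+|f(-D)|\le C\e^{\tau D}\big(|f'(0)|+\|F\|\big).
\]
\end{lemma}

\begin{proof}
Put $u=R_\l f$, $w=\e^{\tau x}u$ and
\[
K(s)=\e^{-\tau s}\,\frac{\sinh\k s}{\k},\qquad(\mathcal Kw)(x)=\int_x^0K(x'-x)w(x')\,dx',
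\]
where the fraction means $s$ for $\k=0$. The function $K$ is uniformly bounded for $s\ge0$. Variation of constants gives
\begin{equation}\label{volt}
\e^{\tau x}f(x)=-f'(0)K(-x)-\tfrac2\pi\mathcal Kw(x)-\mathcal K(e_\tau F)(x).
\end{equation}
Since $e_{2\tau}u\in X$, we have $b_\l(u,e_{2\tau}u)=(e_\tau f,w)$. Hence
\begin{equation}\label{A}
\mathcal A:=\tfrac\pi2b_\l(u,e_{2\tau}u)+(\mathcal Kw,w)=-\tfrac\pi2\big(f'(0)\,\mathcal K^*w(0)+(e_\tau F,\mathcal K^*w)\big),
\end{equation}
where $\mathcal K^*w(x)=\int_{-D}^xK(x-x')w(x')\,dx'$.

We estimate $\mathcal A$ from below. Each term of the series (\ref{b}) acts as a constant minus a convolution with a multiple of $\e^{-s_k|x|}$, where $s_k\ge\sqrt3>\tau$. Conjugation by $\e^{\tau x}$ replaces $\xi$ with $\xi+i\tau$ in its symbol. The partial sums remain $\Od(1+|\xi|)$, so dominated convergence gives
\[
b_\l(u,e_{2\tau}u)=\frac1{2\pi}\int\RE b(\zeta)\,|\hat w|^2d\xi,\qquad\zeta=\xi^2-(\tau^2-\k^2)+2i\tau\xi .
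\]
If $\RE\zeta\ge0$, all terms of the series have non-negative real parts, and $\frac\pi2\RE b(\zeta)\ge\frac34$.

Suppose first that $\k\ge\frac35$. Then $\RE\zeta=\xi^2$ and $K(s)=(1-\e^{-2\k s})/(2\k)$. Young's inequality for the exponential part yields
\[
\mathcal A\ge\Big(\frac34-\frac1{4\k^2}\Big)\|w\|^2+\frac1{4\k}\Big(\int w\Big)^2\ge\frac1{18}\|w\|^2+\frac14\Big(\int w\Big)^2 .
\]
In this case we set $\|w\|_*=\|w\|+|\int w|$.

Suppose now that $\k<\frac35$. Then $0\le K(s)\le s\e^{-s/15}$, and the convolution $\mathcal K$ has the symbol $-1/\zeta$. If $\RE\zeta\ge0$, then
\[
\RE\frac1\zeta\le\frac{\xi^2}{4\tau^2\xi^2}=\frac9{16}.
\]
Otherwise $-\frac12\le\RE\zeta<0$. Then $\RE(1/\zeta)<0$ and
\[
\frac{k^2}{k^2-1}\RE\frac{\zeta}{\zeta+k^2-1}\ge\frac{k^2}{k^2-1}\Big(1-\frac{k^2-1}{k^2-\frac32}\Big)\ge-\frac{4}{5(k^2-1)},\qquad k\ge2 .
\]
The sum of the right-hand sides is $-\frac35$. Thus $\RE(\frac\pi2b(\zeta)-1/\zeta)\ge\frac3{20}$ for all $\xi$, and $\mathcal A\ge\frac3{20}\|w\|^2$. In this case we set $\|w\|_*=\|w\|$.

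In both cases $\mathcal A\ge c\|w\|_*^2$ and
\[
|\mathcal K^*w(x)|\le C(1+|x|)^{1/2}\|w\|_*,\qquad|\mathcal Kw(x)|\le C(1+x+D)^{1/2}\|w\|_* .
\]
Indeed, in the second case $K\in L^2(0,\infty)$. In the first case the same applies to the exponential part of $K$, and for the constant part we use $\int_{-D}^xw=\int w-\int_x^0w$. Now (\ref{A}) gives $\|w\|_*\le C(|f'(0)|+\|F\|)$, and (\ref{volt}) gives
\[
|f(x)|\le C\e^{\tau D}\,\e^{-\tau(x+D)}(1+x+D)^{1/2}\big(|f'(0)|+\|F\|\big).
\]
This implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
(i) By Lemma~\ref{lmC}, a solution of (\ref{ode}) which vanishes to the right of $\g$ vanishes identically. By reflection the same holds for the left side. Hence $t\ne0$, and the first amplitudes of eigenfunctions and resonances are non-zero. It follows that the eigenvalues are simple and the resonance is unique.

The ground state can be taken non-negative, so $\alpha_1^+\alpha_1^->0$. By (\ref{tr}) and (\ref{pole}),
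\[
t(\l)=\frac{\pi\k_j\alpha_j^+\alpha_j^-}{\l_j-\l}+\Od(1),\qquad\l\to\l_j .
\]
Since $t$ keeps its sign on $(\l_j,\l_{j+1})$, the products $\alpha_j^+\alpha_j^-$ alternate in sign.

(ii) Let $f$ and $g$ be the first modes of eigenfunctions $\psi$ and $\tilde\psi$ for $\l_j$ and $\l_{j+1}$, scaled so that $f(0)=g(0)=1$. Put $\delta=\k_j-\k_{j+1}$ and $\Sigma=\k_j+\k_{j+1}<2$, so that $\l_{j+1}-\l_j=\delta\Sigma$. The difference $f-g$ satisfies the assumptions of Lemma~\ref{lmC} at $\l_j$, with derivative $-\delta$ at zero and $\|F\|\le C\delta\Sigma\|g\|$. Let $\psi^\perp=E^\perp_{\l_j}R_{\l_j}f$ and $\tilde\psi^\perp=E^\perp_{\l_{j+1}}R_{\l_{j+1}}g$. With $\theta=\delta\e^{\tau D}$, the lemma and the Lipschitz bounds of Section~3 give
\[
\|f-g\|+|f(-D)-g(-D)|+\|\psi^\perp-\tilde\psi^\perp\|\le C\theta(1+\Sigma\|g\|).
\]
The orthogonality of $\psi$ and $\tilde\psi$ reads
\[
0=\int_{-D}^0fg\,dx+\frac{1+f(-D)g(-D)}{\Sigma}+\frac2\pi(\psi^\perp,\tilde\psi^\perp).
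\]
We use $fg\ge\frac12g^2-\frac12(f-g)^2$ in the integral and $AB\ge-\frac14(A-B)^2$ in the other two products. This yields
\[
\frac12\|g\|^2+\frac1\Sigma\le C\theta^2\,\frac{1+\Sigma^2\|g\|^2}{\Sigma}\le C'\theta^2\Big(\frac12\|g\|^2+\frac1\Sigma\Big).
\]
Hence $\theta\ge c$, which implies (\ref{gap}). The last claim follows from $\k_j<\sqrt3/2$.
\end{proof}

\section{Analysis of the limiting operator}

Here $\g=(-a,a)$, and we prove Theorem~\ref{thB}. For $H(a)$ put $M=m$ and $z_0=-\frac14$. For the coupled strips put
\[
M(z)=m(z)+\sqrt z\coth d\sqrt z,\qquad z_0=-\pi^2/(\pi+d)^2 .
\]
In both cases $M$ increases on $(-1,\infty)$ and vanishes at $z_0$. The eigenvalues are simple and the eigenfunctions have a definite parity in $x$. For $H(a)$ this follows from Theorem~\ref{thA}, and for the coupled strips it is \cite[Thm.~1.1]{B1}. The proofs of Lemma~\ref{lmsplit} and of the first claim of Lemma~\ref{lmind} apply to the coupled strips, with $M$ in place of $m$. So the trace $u\ne0$ of an eigenfunction satisfies
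\begin{equation}\label{orth}
\int M(\xi^2-\l)\,\hat u\,\overline{\hat v}\,d\xi=0,\qquad v\in X .
\end{equation}

We claim that $U(s):=(e_s,u)\ne0$ for all $s>0$. Suppose that $U(s)=0$. Then $U(-s)=0$ by parity, and therefore $w=(2s)^{-1}\e^{-s|\cdot|}*u$ vanishes outside $(-a,a)$. Thus
\[
v=u-(s^2+\l+z_0)w\in X,\qquad\hat v=\frac{\xi^2-\l-z_0}{\xi^2+s^2}\,\hat u .
\]
For this $v$ the integrand in (\ref{orth}) is positive almost everywhere, a contradiction. The amplitudes are $kU(s_k)/(\pi s_k)$, so (i) is proved for eigenfunctions.

For the coupled strips we obtain $c(\l_j,a)=U(\k_j)/(\pi\k_j)\ne0$. Away from the eigenvalues the trace of $\Psi$ is $-Q_\l^{-1}e_\k$. Hence $c(\cdot,a)$ is continuous there, and by (\ref{pole})
\[
c(\l,a)=\frac{\pi\k_j\,c(\l_j,a)^2}{\l-\l_j}+\Od(1),\qquad\l\to\l_j,\quad\l\ne\l_j .
\]
So it runs from $+\infty$ to $-\infty$ on $(\l_j,\l_{j+1})$. This proves (ii).

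It remains to treat a resonance. By Theorem~\ref{thA} it has a definite parity, and we may take its first mode $f$ equal to one for $x\ge a$. The trace $u=R_1f=-\frac\pi2f''$ is non-zero, and $\hat u(0)=0$. If $v\in X$ and $\hat v(0)=0$, then integration by parts gives $(f,v)=\pi^{-2}\int\xi^{-2}\hat u\overline{\hat v}\,d\xi$. So (\ref{orth}) holds for such $v$, with $\l=1$. The test function used above is of this kind, hence again $U(s)\ne0$ for $s>0$. It now suffices to show that $U(s)>0$ for small $s>0$.

If $f$ is odd, this follows from $U(s)=\frac\pi2s\,(e_s,f')$ and $\int f'=2$. If $f$ is even, then $g=f-1$ is supported in $[-a,a]$, $\hat u=\frac\pi2\xi^2\hat g$, and $U(s)=-\frac\pi2s^2(e_s,g)$. Take $v=-g''-\frac34g\in X$ in the identity $b_1(u,v)=(f,v)$. This gives
\[
-\frac34\int g\,dx=b_1(u,v)-(g,v)=\frac14\int m(\xi^2-1)\Big(\xi^2-\frac34\Big)\xi^2|\hat g|^2d\xi>0 .
\]
Thus $\int g<0$, and $U(s)>0$ for small $s>0$. \qed

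\section{Proof of Theorem~\ref{thC}}

We shift each window to the origin and write $X=\bigoplus X_i$, with the norm of the direct sum. Then $q_\l=q_\l^0-W$, where $q^0_\l=\bigoplus q_\l^i$ consists of the one-window forms and $W$ has no diagonal blocks. By (\ref{cross}), for $i<k$, $u\in X_i$ and $v\in X_k$,
\begin{equation}\label{W}
W(u,v)=\sum_{j\ge1}\frac{j^2}{\pi s_j}\,\e^{-s_jd_{ik}}(e_{s_j},u)(e_{-s_j},v).
\end{equation}
We have $|(e_{\pm s},u)|\le C\e^{sa_i}\|u\|$ and $s_2\ge2\k$. So, locally uniformly in $\l\in[0,1)$, this block is $\Od(\e^{-\k d_{ik}})$, and the terms with $j\ge2$ contribute $\Od(\e^{-2\k d_{ik}})$. Also $\partial_\l W=\Od(L\e^{-\k L})$.

On a compact subset of $[0,1)$ free of one-window eigenvalues, $q_\l$ is therefore non-degenerate for large $L$ and has the same index as $q_\l^0$. By Lemma~\ref{lmind} this proves all the counting claims of the theorem.

Let $\l$ be close to $\l_*$. For $i\in I$ take $X_i'$ and $u_i(\l)$ from Lemma~\ref{lmsplit}, and for $k\notin I$ put $X_k'=X_k$. Let $G=\bigoplus G_k$ be the inverse of $q_\l^0$ on $X'=\bigoplus X_k'$. For large $L$ the form $q_\l$ is non-degenerate on $X'$, with an index independent of $\l$. Its Schur complement is the symmetric $p\times p$ matrix
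\begin{equation}\label{S}
S_{ii'}(\l)=\delta_{ii'}\,q^i_\l[u_i(\l)]-\sum_{j\ge0}\big(W(GW)^ju_i(\l),u_{i'}(\l)\big).
\end{equation}
The kernel of $Q_\l$ corresponds to that of $S(\l)$. Moreover,
\[
S'(\l)=-\mathrm{Id}+\Od(|\l-\l_*|+L\e^{-\k L}).
\]
So the ordered eigenvalues of $S(\l)$ decrease strictly, and the $m$-th of them vanishes exactly at $\l^{(m)}$.

We expand the series in (\ref{S}) in blocks. It becomes a sum over the paths $i=k_0,k_1,\dots,k_{j+1}=i'$ in $\{1,\dots,N\}$ whose consecutive vertices are distinct. A path of length $\sum_\nu d_{k_\nu k_{\nu+1}}=\mathcal L$ contributes at most $C^{j+1}\e^{-\k\mathcal L}$.

Let $i<i'$. A path with $\nu$ backward steps has at most $N(\nu+1)$ steps and length at least $d_{ii'}+2\nu L$. So the non-monotone paths contribute $\Od(\e^{-\k(d_{ii'}+2L)})$ in total, and
\begin{equation}\label{S1}
|S_{ii'}|\le C\e^{-\k d_{ii'}} .
\end{equation}
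In the monotone paths we may keep only the first term of (\ref{W}), with a total error $\Od(\e^{-\k(d_{ii'}+L)})$. Their sum then factorizes as
\[
\frac{\e^{-\k d_{ii'}}}{\pi\k}\,(e_\k,u_i(\l))\,(e_{-\k},u_{i'}(\l))\prod_{i<k<i'}\Big(1+\frac{(e_\k,G_ke_{-\k})}{\pi\k}\Big).
\]
If $i,i'$ are consecutive in $I$, the factors of the product are $t_k(\l)$, by (\ref{tr}). Since $(e_{\pm\k_*},u_i(\l_*))=\pi\k_*A_i^\pm$ and the coefficient in $J_{ii'}$ is non-zero, we get
\begin{equation}\label{S2}
S_{ii'}=\e^{(\k_*-\k)d_{ii'}}J_{ii'}\big(1+\Od(|\l-\l_*|+\e^{-\k L})\big).
\end{equation}

A closed path consists of a first step $i\to k$ and a path from $k$ to $i$. By the same estimates, only the paths $i\to i\pm1\to i$ matter. Using (\ref{tr}) and the symmetry of each window, we find
\begin{equation}\label{S3}
S_{ii}=\l_*-\l+\Od\big((\l-\l_*)^2\big)-\sum_{|k-i|=1}\e^{-2\k d_{ik}}B_k .
\end{equation}
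Here $B_k=\Od(1)$ for $k\in I$, and $B_k=\pi\k_*(A_i^+)^2r_k+\Od(|\l-\l_*|+\e^{-\k L})$ for $k\notin I$.

Put $\eta=\e^{-\k_*\Lambda}$. By (\ref{S1}) and (\ref{S3}), $S(\l_*)=\Od(\eta)$, so $\l^{(m)}-\l_*=\Od(\eta)$. If $\l-\l_*=\Od(\eta)$ and $d\ge\Lambda$, then $\e^{-\k d}-\e^{-\k_*d}=\Od(\Lambda\eta^2)$. Furthermore, $\Lambda\eta\le L\e^{-\k_*L}$, and $d_{ii'}\ge\Lambda+L$ for non-consecutive $i,i'\in I$. Thus (\ref{S1})--(\ref{S3}) give, for such $\l$,
\[
S(\l)=\l_*-\l+J+\Od(L\e^{-\k_*L}\eta).
\]
The minimax principle now yields (\ref{cluster}).

If $\mathbf c$ is a unit null vector of $S(\l^{(m)})$, the corresponding null vector of $Q_{\l^{(m)}}$ is $\sum c_iu_i(\l^{(m)})+\Od(\e^{-\k_*L})$. Applying $E_{\l^{(m)}}$ we obtain the statement about the eigenfunctions.

To prove (\ref{gap2}), take $\l=\l^{(m)}$, number the elements of $I$ by $1,\dots,p$, and delete the first column and the last row of $S$. Each term of the resulting minor corresponds to a path from $1$ to $p$ together with cycles on the remaining indices. By (\ref{S2}), the term of the path $1,2,\dots,p$ has modulus at least $c\,\e^{-\k\ell}$. Any other term contains a cycle or a backward step. As all entries of $S$ are $\Od(\eta)$, (\ref{S1}) shows that such a term is $o(\e^{-\k\ell})$. Hence the minor has modulus at least $c'\e^{-\k\ell}$.

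On the other hand, one eigenvalue of $S(\l^{(m)})$ is zero. The next one is $\Od(\l^{(m+1)}-\l^{(m)})$, because $S'$ is bounded, and the others are $\Od(\eta)$. So every cofactor is $\Od\big((\l^{(m+1)}-\l^{(m)})\eta^{p-2}\big)$. Comparing the two bounds gives (\ref{gap2}). \qed

\section{Proof of Theorem~\ref{thD}}

We use the notation
\[
\omega_i=\e^{-\sqrt3L_i},\quad\omega=\e^{-\sqrt3L},\quad\varpi_i=\omega_{i-1}+\omega_i,\quad\epsilon=\e^{-(\sqrt8-\sqrt3)L},\quad g=\sum g_i,
\]
with $\omega_0=\omega_N=0$. Note that $L\omega=o(\epsilon)$. Let $\mathfrak e[\varphi]=\int(\varphi'^2+\k^2\varphi^2)$. Since
\begin{equation}\label{sob}
\varphi(z)^2\le\mathfrak e[\varphi]/(2\k),
\end{equation}
the operators $h(s)$ with $s\le2$ have no spectrum below $-\k_0^2$, where $\k_0=g+\omega=\Od(\omega)$. So (\ref{thr}) will follow once we show that, for $0<\k\le\k_0$,
\begin{equation}\label{goal}
n+\ind\big(\mathfrak e-(1-\varepsilon)\mathcal G\big)\le\ind\mathfrak p_\l\le n+\ind\big(\mathfrak e-(1+\varepsilon)\mathcal G\big),
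\end{equation}
the outer indices being taken on $\mathcal V$.

We first expand $\mathfrak p_\l$. Let $f_i\in W_2^1(-a_i,a_i)$ be the shifted restrictions of $f$ to the windows; their norms below are those of $W_2^1$. The form $b_\l$ is the direct sum of the one-window forms minus $W^\perp$, where $W^\perp$ is the part of (\ref{W}) with $j\ge2$. With $R^0=\bigoplus R^i_\l$ we have
\[
R_\l=R^0+R^0W^\perp R^0+R^0W^\perp R_\l W^\perp R^0 .
\]
The last term contributes $\Od(\sum\varpi_i^2\|f_i\|^2)$ to $(R_\l f,f)$. A block of $W^\perp$ with $k>i+1$ is $\Od(\omega_i\omega_{k-1})$, hence $\Od(\omega\sqrt{\omega_i\omega_{k-1}})$. In a block with $k=i+1$ the terms $j\ge3$ are $\Od(\epsilon\omega_i)$. Setting $\l=1$ in the term $j=2$ and in $R^0$ costs $\Od(\k^2)$. Therefore, with $U_i(s)=(e_s,R_1^if_i)$,
\begin{align}
\mathfrak p_\l[f]={}&\sum_i\mathfrak n_{a_i}[f_i]+\int_{\R\setminus\g}(f'^2+\k^2f^2)\,dx-\frac{16}{\pi^2\sqrt3}\sum_i\omega_iU_i(\sqrt3)U_{i+1}(-\sqrt3)\nonumber\\
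&+\Od\Big(\sum_i(\k^2+\epsilon\varpi_i)\|f_i\|^2\Big).\label{p1}
\end{align}

Next we separate the resonances. Let $\sigma_0=1$. For critical $a_i$ let $\Phi_i$ be the first mode of the resonance on $(-a_i,a_i)$, scaled so that $\Phi_i(-a_i)=\sigma_{i-1}$, and put $\sigma_i=\Phi_i(a_i)=\pm1$. For non-critical $a_i$ put $\Phi_i=0$ and $\sigma_i=\sigma_{i-1}$. In the critical case, (\ref{modes}) and parity give
\begin{equation}\label{sign}
(e_{\sqrt3},R_1^i\Phi_i)=\frac{\pi\sqrt3}2\beta(a_i)\sigma_i,\qquad(e_{-\sqrt3},R_1^i\Phi_i)=\frac{\pi\sqrt3}2\beta(a_i)\sigma_{i-1}.
\end{equation}
Write $f_i=c_i\Phi_i+w_i$, where $w_i$ is orthogonal to $\Phi_i$ in $W_2^1$, and $c_i=0$ in the non-critical case. Let $Y$ be the space of all such $w=(w_i)$. By Lemma~\ref{lmwin},
\[
\sum_i\mathfrak n_{a_i}[f_i]=\sum_i\mathfrak n_{a_i}[w_i]=:\mathfrak n[w].
\]
The form $\mathfrak n$ is independent of the distances. It is a compact perturbation of the squared norm of $Y$, is non-degenerate, and has index $n$.

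Multiply $f$ by $\sigma_0,\dots,\sigma_N$ on the $N+1$ components of $\R\setminus\g$, and shrink the windows to the points $z_i$. We obtain a function $\chi\in W_2^1(\R\setminus\{z_i\})$ with
\[
\chi(z_i+0)=c_i+\sigma_iw_i(a_i),\qquad\chi(z_i-0)=c_i+\sigma_{i-1}w_i(-a_i).
\]
Thus $w$ prescribes the jumps of $\chi$ at the critical points and its one-sided values at the other points. For fixed $w$ the admissible $\chi$ form an affine space parallel to $\mathcal V$. Let $\chi_w$ minimize $\mathfrak e$ on this space, the integral being taken over $\R\setminus\{z_i\}$. Write $\chi=\varphi+\chi_w$. Then $f\mapsto(\varphi,w)$ is a linear bijection of $W_2^1(\R)$ onto $\mathcal V\times Y$, and
\[
\int_{\R\setminus\g}(f'^2+\k^2f^2)\,dx=\mathfrak e[\varphi]+\mathfrak e[\chi_w].
\]

We need two bounds on $\chi_w$. Comparison with a piecewise linear function supported within the distance $L/4$ of the points $z_i$ gives
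\[
\mathfrak e[\chi_w]\le C(L^{-1}+\k^2L)\|w\|^2\le C'L^{-1}\|w\|^2 .
\]
Further, $\chi_w''=\k^2\chi_w$ away from the $z_i$, and $\chi_w'$ is continuous at the critical points. Remove the jumps at these points by subtracting multiples of $\operatorname{sgn}(x-z_i)\e^{-\k|x-z_i|}$. The remainder solves the same equation away from the non-critical points, decays at infinity, and has boundary values $\Od(\|w\|)$. The maximum principle gives $\sup|\chi_w|\le C\|w\|$.

Consequently $f_i=\varphi_i\Phi_i+\Od(\|w\|)$, where $\varphi_i=\varphi(z_i)$. We insert this and (\ref{sign}) into (\ref{p1}); the signs cancel because $\sigma_i^2=1$. The mixed terms are estimated by
\[
\varpi_i|\varphi_i|\,\|w\|\le L^{-1}\|w\|^2+L\varpi_i^2\varphi_i^2\le L^{-1}\|w\|^2+\epsilon\varpi_i\varphi_i^2 .
\]
The result is
\[
\mathfrak p_\l[f]=\mathfrak n[w]+\mathfrak e[\varphi]-\sum_ig_i\varphi_i\varphi_{i+1}+\Od\Big(L^{-1}\|w\|^2+\sum_i(\k^2+\epsilon\varpi_i)\varphi_i^2\Big).
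\]

By (\ref{sob}), $\k^2\varphi_i^2\le C\omega\,\mathfrak e[\varphi]$. Since $(\varphi_i-\varphi_{i+1})^2\le L_i\mathfrak e[\varphi]$, we have
\[
\sum_ig_i\varphi_i\varphi_{i+1}=\mathcal G[\varphi]+\Od(L\omega\,\mathfrak e[\varphi]).
\]
If $a_i$ and $a_{i+1}$ are both critical, then $\omega_i(\varphi_i^2+\varphi_{i+1}^2)\le C\mathcal G[\varphi]$, because $\beta>0$ by Theorem~\ref{thB}. Otherwise one of $\varphi_i,\varphi_{i+1}$ is zero, and the same quantity is at most $\omega_iL_i\mathfrak e[\varphi]\le\mathfrak e[\varphi]$. Altogether,
\[
\big|\mathfrak p_\l[f]-\mathfrak n[w]-\mathfrak e[\varphi]+\mathcal G[\varphi]\big|\le CL^{-1}\|w\|^2+C\epsilon\big(\mathfrak e[\varphi]+\mathcal G[\varphi]\big).
\]
For large $L$ the forms $\mathfrak n[w]\pm CL^{-1}\|w\|^2$ have index $n$. This proves (\ref{goal}) with $\varepsilon=3C\epsilon$, and hence (\ref{thr}).

Assume now that $D\omega\to0$. If $\varphi$ vanishes at one of the points $z_i$, then $\mathcal G[\varphi]\le gD\|\varphi'\|^2\le\frac12\|\varphi'\|^2$ for large $L$. So for $s\le2$ the operator $h(s)$ is non-negative if some window is non-critical, and it has at most one negative eigenvalue in any case.

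Let all the windows be critical. The function $\varphi=\e^{-\k|x-z_1|}$ has $\mathfrak e[\varphi]=2\k$ and $\mathcal G[\varphi]\ge g\e^{-2\k D}$. Taking $\k$ small we see that a negative eigenvalue exists. If it equals $-\k^2$, the same function and (\ref{sob}) give
\[
sg\,\e^{-2\k D}\le2\k\le sg .
\]
Together with (\ref{thr}) this yields (\ref{thr2}). \qed

\section{Proof of Theorem~\ref{thE}}

By Theorem~\ref{thA} the eigenvalues of $H_l(a)$ are simple, and the $j$-th eigenfunction has the parity $(-1)^{j-1}$. This is the first claim of (i). If $N^\pm(l)$ are the numbers of even and odd eigenfunctions, it follows that
\begin{equation}\label{alt}
N^+(l)-N^-(l)\in\{0,1\},\qquad l\ge a .
\end{equation}

To prove (iv) we use Section~6 with $N=p=2$, $L=\Lambda=2l$ and $\l_*=\l_j$. By (\ref{S2}) and (\ref{S3}),
\[
\l_j^\pm-\l_j=\mp\mu_j\e^{-\k L}+\Od(\eta^2),\qquad\k=\sqrt{1-\l_j^\pm}.
\]
The lower eigenvalue is the even one, since it has the number $2j-1$. By (\ref{cluster}),
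\[
\k=\k_j\pm\frac{\mu_j\eta}{2\k_j}+\Od(L\eta^2).
\]
Substituting this into $\e^{-\k L}$ gives (\ref{pair}).

Next we use the monotonicity observed in \cite[Prop.~3.1]{BE1}. The even and odd parts of $H_l(a)$ act in a half-strip, with the Neumann and the Dirichlet condition at its end. Increasing $l$ attaches a rectangle with Dirichlet horizontal sides, which has no spectrum below one. By Neumann and Dirichlet bracketing, respectively, $\l_j^+(l)$ is non-decreasing and $\l_j^-(l)$ is non-increasing. With (\ref{pair}) this gives $\l_j^+<\l_j<\l_j^-$ for all $l$. It also shows that $N^+$ is non-increasing and $N^-$ is non-decreasing.

If $a$ is critical, Theorem~\ref{thD} and (\ref{alt}) give $(N^+,N^-)=(n+1,n)$ for large $l$. Hence $N^+\ge n+1$ and $N^-\le n$ for all $l$, and (\ref{alt}) forces equality in both. This is (ii).

If $a$ is non-critical, then $(N^+,N^-)=(n,n)$ for large $l$. In the same way, for any $l$ this pair is $(n,n)$, $(n+1,n)$ or $(n,n-1)$. By monotonicity it can change at most once as $l$ grows, and only to $(n,n)$. Since $H_a(a)=H(2a)$, we obtain (iii). \qed

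\end{document}
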